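\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assX}{Assumption X}
\newtheorem*{assKS}{Assumption KS}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\medskip}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\var}{Var}

\title{A Short Proof of the Generic Karhunen-Lo\`eve Theorem\\
with Its Convergence Types and Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinwart showed that every square integrable, measurable process has a
Karhunen-Lo\`eve expansion, and he determined when and how fast it converges in
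the interpolation spaces between $L_2$ and the reproducing kernel Hilbert space
(RKHS) of the covariance. We derive these results, including the description of
the interpolation spaces and the passage to RKHSs containing the paths, from a
single instance of Fubini's theorem and elementary facts on orthonormal systems.
Sharpness for Gaussian processes follows from Chebyshev's inequality. No form of
Mercer's theorem, no vector-valued integration, and no martingale convergence or
zero-one law is needed. The argument also gives explicit constants in the rates
and weakens the assumptions for sharpness.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X_t)_{t\in T}$ be a centered process with covariance function
$k(s,t):=\E X_sX_t$, and let $H$ be the RKHS of $k$. A measure $\nu$ on $T$ turns
$k$ into an integral operator with eigenvalues $\mu_i$ and eigenfunctions $e_i$.
The Karhunen-Lo\`eve expansion of the process is the series
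\begin{equation}\label{eq:intro}
  X_t(\omega)=\sum_{i}Z_i(\omega)e_i(t)\,,\qquad\qquad
  Z_i:=\int_T X_te_i(t)\,d\nu(t)\,.
\end{equation}
Classically, it is obtained from Mercer's theorem for compact $T$ and continuous
$k$. Steinwart \cite{St19} assumes instead that $X\in\cL_2(P\otimes\nu)$, with no
topology on $T$. His main result is spread over several statements, which we
cite by their numbers in the arXiv version. For $0<\beta<1$ it says:
\begin{itemize}
\item Almost every path is represented by \eqref{eq:intro} in $L_2(\nu)$, and the
mean squared truncation error is the tail of $\sum_i\mu_i$ (Theorem 3.5).
\item The paths have a finite second moment in the interpolation space
$[L_2(\nu),[H]]_{1-\beta,2}$ if and only if $\sum_i\mu_i^\beta<\infty$. The
expansion then converges almost surely in this space, and the mean squared
truncation error is comparable to the tail of $\sum_i\mu_i^\beta$ (Theorems 4.1
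and 4.2).
\item If $X$ is Gaussian and $\sum_i\mu_i^\beta=\infty$, then almost no path
belongs to this space (Corollary 4.4).
\item If the interpolation space can be realized as an RKHS, then the same
criteria decide whether a version of $X$ has its paths in that RKHS (Theorems 5.1
and 5.2, Corollary 5.3).
\end{itemize}
We prove all four assertions in full, as well as the converse and the uniqueness
of the expansion (Theorems 3.8 and 3.9).

The proofs in \cite{St19} build on the generalized Mercer theory of Steinwart and
Scovel \cite{StSc12}, which supplies the spectral description of $H$ and of the
interpolation spaces. They further use Pettis' theorem and, for sharpness,
martingale convergence, an induction over the exponent $\beta$, and Kolmogorov's
zero-one law. Other routes are known for parts of the result. The
$L_2$-expansion can be obtained by viewing $X$ as a Hilbert space valued random
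variable, see \cite{ScTo06} and \cite[Chapter 7]{HsEu15}. A concise recent proof
of this kind is due to Murphy \cite{Mu26}, who combines Pettis' theorem, the
isometry between a Bochner space and a space of Hilbert-Schmidt operators, and
the singular value decomposition. For Gaussian processes, the RKHS assertion has
been extended in \cite{Ka23} and streamlined in \cite{St24}. Both papers rely on
the nuclear dominance theorem of Driscoll \cite{Dr73} and Luki\'c and Beder
\cite{LuBe01}.

We work instead with one scalar identity, namely
\begin{equation}\label{eq:intro2}
  \int_T\E(\xi X_t)\,f(t)\,d\nu(t)=\E\Bigl(\xi\int_TX_tf(t)\,d\nu(t)\Bigr)\,,
  \qquad \xi\in L_2(P),\ f\in L_2(\nu).
\end{equation}
It shows that \eqref{eq:intro} is a Fourier series twice: in $L_2(\nu)$ for fixed
$\omega$, and in $L_2(P)$ for fixed $t$. The first reading gives the expansion of
the paths, and the second replaces Mercer's theorem. Moreover, the functions
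$t\mapsto\E(\xi X_t)$ are exactly the elements of $H$. Hence \eqref{eq:intro2}
also lists the Fourier coefficients of these elements, and this splits the
$K$-functional into scalar minimization problems. What remains are questions
about the non-negative series $\sum_i\mu_i^{\beta-1}Z_i^2$, and its first two
moments answer them.

The individual devices are classical. That null vectors of the covariance
operator have vanishing coefficients is the textbook argument, see
\cite[Chapter 7]{HsEu15}. For the $L_2$-expansion alone we thus only remove the
vector-valued setting, and the larger savings concern the other three
assertions. Minimizing a quadratic $K$-functional coordinatewise is standard, see
\cite[Lemma 23.1]{Ta07} and \cite[Section 3.1]{ChHeMo15}. Our use of Chebyshev's
inequality follows the proof of the Borel-Cantelli lemma for pairwise independent
events by Erd\H{o}s and R\'enyi \cite{ErRe59}. Finally, measurable versions have
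been built from parameter dependent subsequences in e.g.~\cite{StYo78}.

Section \ref{sec:prelim} fixes the notation and states the two textbook facts on
kernels that we quote. Sections \ref{sec:KL}, \ref{sec:interpol}, and
\ref{sec:rkhs} treat the expansion, the interpolation spaces, and the RKHSs,
respectively. After some remarks in Section \ref{sec:final}, all proofs are given
in Section \ref{sec:proofs}. They use no result of \cite{St19} or \cite{StSc12}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\Omega,\cA,P)$ is a probability space and $(T,\cB,\nu)$ is a
$\sigma$-finite measure space. We write $\cL_2(\nu)$ for the square integrable
functions and $L_2(\nu)$ for the space of their equivalence classes $[f]$. The
symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(\nu)$, and
inside them we omit the brackets. We abbreviate orthonormal system and basis by
ONS and ONB. A process is called measurable if $(\omega,t)\mapsto X_t(\omega)$ is
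$(\cA\otimes\cB)$-measurable, and $X(\omega)$ denotes its path at $\omega$. A
version of $X$ is a process $Y$ with $P(Y_t=X_t)=1$ for all $t\in T$.

We need the following two facts.
\begin{itemize}
\item[(F1)] The integral operator of a symmetric $k\in\cL_2(\nu\otimes\nu)$ is
compact and self-adjoint. Hence $L_2(\nu)$ has an ONB of eigenvectors, and for
each $\varepsilon>0$ only finitely many of them have an eigenvalue of modulus at
least $\varepsilon$. See \cite[Chapter VI]{ReSi80}.
\item[(F2)] If $k(s,t)=\langle\Phi(s),\Phi(t)\rangle_G$ for a map $\Phi$ from $T$
into a Hilbert space $G$, then the RKHS $H$ of $k$ consists of the functions
$h_w:=\langle w,\Phi(\cdot)\rangle_G$, $w\in G$, and
$\|h\|_H=\inf\{\|w\|_G:h_w=h\}$. See \cite[Theorem 4.21]{StCh08}.
\end{itemize}

Let us also recall the real interpolation method, see \cite[Chapter 5]{BeSh88}.
Suppose that $H\subset\cL_2(\nu)$, and equip $[H]:=\{[h]:h\in H\}$ with the
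quotient norm. For $f\in L_2(\nu)$, $s>0$, and $\theta\in(0,1)$ we set
\[
  K(s,f):=\inf_{h\in H}\bigl(\|f-h\|+s\|h\|_H\bigr)\,,\qquad
  \|f\|_{\theta,2}^2:=\int_0^\infty s^{-2\theta}K^2(s,f)\,\frac{ds}s\,.
\]
The interpolation space $E_\theta:=[L_2(\nu),[H]]_{\theta,2}$ consists of all $f$
with $\|f\|_{\theta,2}<\infty$.

Finally, for two kernels with RKHSs $H_1$ and $H_2$, we write $k_1\ll k_2$ if
there is a continuous inclusion $\iota:H_1\to H_2$ and $\iota\iota^*$ is nuclear.

\section{The Expansion of a Generic Process}\label{sec:KL}

In this section we state the basic identity and the expansion it yields. Our
standing assumption is that of \cite{St19}.

\begin{assX}
The space $L_2(\nu)$ is separable, and $(X_t)_{t\in T}\subset\cL_2(P)$ is a
centered, measurable process with $X\in\cL_2(P\otimes\nu)$. Its covariance
function is $k$, and $H$ is the RKHS of $k$.
\end{assX}

By Fubini's theorem, $k$ is measurable with
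$\int_Tk(t,t)\,d\nu(t)=\E\|X\|^2<\infty$. Since $k^2(s,t)\le k(s,s)k(t,t)$, we
have $k\in\cL_2(\nu\otimes\nu)$ and $k(t,\cdot)\in\cL_2(\nu)$ for all $t\in T$.
For $f\in L_2(\nu)$ and $\xi\in L_2(P)$ we can therefore define $T_kf:=[S_kf]$,
where
\[
  S_kf(t):=\langle k(t,\cdot),f\rangle\,,\qquad\text{and}\qquad
  Z_f(\omega):=\langle X(\omega),f\rangle\,,\qquad h_\xi(t):=\E\,\xi X_t\,.
\]
Here $Z_f:=0$ on the null set $\{\|X\|=\infty\}$. By (F2) with $\Phi(t):=X_t$,
the functions $h_\xi$ are the elements of $H$. We denote the closed span of the
$X_t$ in $L_2(P)$ by $L_2(X)$.

\begin{lemma}\label{lem:key}
Under Assumption X, all $f\in L_2(\nu)$ and $\xi\in L_2(P)$ satisfy
$Z_f\in\cL_2(P)$, $h_\xi\in\cL_2(\nu)$, and
\begin{equation}\label{eq:key}
  \langle h_\xi,f\rangle=\E\,\xi Z_f\,.
\end{equation}
In particular, $Z_f\in L_2(X)$, and for all $t\in T$ and $g\in L_2(\nu)$ we have
\begin{equation}\label{eq:moments}
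  \E Z_f=0\,,\qquad \E X_tZ_f=S_kf(t)\,,\qquad \E Z_gZ_f=\langle T_kg,f\rangle\,.
\end{equation}
\end{lemma}

Using (F1), we now fix an arbitrary ONB $([e_i])_{i\in\bar I}$ of $L_2(\nu)$ with
$T_k[e_i]=\mu_i[e_i]$. The set $\bar I$ is countable, and $\mu_i\ge0$ by
\eqref{eq:moments}. We number $I:=\{i\in\bar I:\mu_i>0\}$ such that
$\mu_1\ge\mu_2\ge\dots$, and for $i\in I$ we pick the representative
$e_i:=\mu_i^{-1}S_k[e_i]$. Every family $(\mu_i,e_i)_{i\in I}$ admitted in
\cite{St19} arises in this way, since it can be completed by an ONB of
$\ker T_k$. For $Z_i:=Z_{e_i}$, the identities \eqref{eq:moments} become
\begin{equation}\label{eq:cov}
  \E Z_iZ_j=\mu_i\delta_{ij}\quad(i,j\in\bar I)\,,\qquad\qquad
  \E X_tZ_i=\mu_ie_i(t)\quad(i\in I,\ t\in T)\,.
\end{equation}
Hence the variables $\xi_i:=\mu_i^{-1/2}Z_i$, $i\in I$, form an ONS in $L_2(X)$.
For $J\subset I$ we denote the truncation error by
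$R_J(\omega):=[X(\omega)]-\sum_{j\in J}Z_j(\omega)[e_j]$.

\begin{theorem}\label{thm:KL}
Under Assumption X, the following statements hold:
\begin{enumerate}
\item There is an $N\in\cA$ with $P(N)=0$ such that, for all $\omega\notin N$,
\begin{equation}\label{eq:KL}
  [X(\omega)]=\sum_{i\in I}Z_i(\omega)[e_i]
\end{equation}
with unconditional convergence in $L_2(\nu)$.
\item For all $J\subset I$ we have
$\E\|R_J\|^2=\sum_{i\in I\setminus J}\mu_i<\infty$. In particular, the expansion
converges unconditionally in $L_2(P\otimes\nu)$.
\item Given $t\in T$, we have $X_t=\sum_{i\in I}Z_ie_i(t)$ in $L_2(P)$ if and only
if $k(t,t)=\sum_{i\in I}\mu_ie_i^2(t)$. This is the case for $\nu$-almost all $t$.
\item The family $(\sqrt{\mu_i}e_i)_{i\in I}$ is an ONS in $H$. If $X$ is
Gaussian, then the $\xi_i$ are independent and standard normal.
\end{enumerate}
\end{theorem}

Conversely, every series of this form is the expansion of a measurable process,
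and its ingredients can be recovered from that process.

\begin{theorem}\label{thm:converse}
Let $I=\{1,\dots,n\}$ or $I=\N$, let $(\mu_i)_{i\in I}\subset(0,\infty)$ be
summable, and let $(e_i)_{i\in I}\subset\cL_2(\nu)$ be orthonormal with
$\sum_i\mu_ie_i^2(t)<\infty$ for all $t\in T$. Moreover, let
$(Z_i)_{i\in I}\subset\cL_2(P)$ be centered with $\E Z_iZ_j=\mu_i\delta_{ij}$.
Then $X_t:=\sum_iZ_ie_i(t)$ converges unconditionally in $L_2(P)$, and $X$ has a
measurable version. Every such version $Y$ belongs to $\cL_2(P\otimes\nu)$, has
covariance $k(s,t)=\sum_i\mu_ie_i(s)e_i(t)$, and satisfies
\[
  Z_i=\langle Y(\cdot),e_i\rangle\ \text{ almost surely},\qquad
  S_kf(t)=\sum_{i\in I}\mu_i\langle f,e_i\rangle e_i(t)
\]
for all $i\in I$, $f\in L_2(\nu)$, and $t\in T$.
\end{theorem}

\section{Paths in Interpolation Spaces}\label{sec:interpol}

Our next goal is to measure the paths and the truncation errors in $E_\theta$.
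To this end, we define, for $\theta\in(0,1)$ and $f\in L_2(\nu)$,
\[
  \|f\|_\theta^2:=\sum_{i\in\bar I}\mu_i^{-\theta}\langle f,e_i\rangle^2\,,
  \qquad\qquad c_\theta:=\frac{\pi}{2\sin\pi\theta}\,,
\]
where $0^{-\theta}:=\infty$ and $\infty\cdot0:=0$. Then
$[H]^\theta:=\{f:\|f\|_\theta<\infty\}$ is the power space of \cite{StSc12}, that
is, the Hilbert space with ONB $(\mu_i^{\theta/2}[e_i])_{i\in I}$. The following
lemma is a quantitative form of \cite[Theorem 4.6]{StSc12} for our setting.

\begin{lemma}\label{lem:K}
Under Assumption X, all $\theta\in(0,1)$ and $f\in L_2(\nu)$ satisfy
\[
  c_\theta\|f\|_\theta^2\le\|f\|_{\theta,2}^2\le2c_\theta\|f\|_\theta^2\,.
\]
In particular, $E_\theta=[H]^\theta$ with equivalent norms.
\end{lemma}

For $\beta\in(0,1)$, the behavior of the paths is thus governed by
\[
  W_\beta:=\sum_{i\in I}\mu_i^{\beta-1}Z_i^2\,,\qquad\text{whose mean is}\qquad
  \E W_\beta=\sum_{i\in I}\mu_i^\beta\,.
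\]

\begin{theorem}\label{thm:rates}
Let Assumption X hold, let $\beta\in(0,1)$, and let $N$ be the null set of
Theorem \ref{thm:KL}. Then the following statements hold:
\begin{enumerate}
\item For all $\omega\notin N$ and $J\subset I$ we have
\begin{equation}\label{eq:pathnorm}
  \Bigl\|\sum_{j\in J}Z_j(\omega)[e_j]\Bigr\|_{1-\beta}^2
  =\sum_{j\in J}\mu_j^{\beta-1}Z_j^2(\omega)\,.
\end{equation}
The conditions $W_\beta(\omega)<\infty$, $[X(\omega)]\in[H]^{1-\beta}$, and
$[X(\omega)]\in E_{1-\beta}$ are equivalent, and they imply that \eqref{eq:KL}
converges unconditionally in $E_{1-\beta}$.
\item For all $J\subset I$ we have, with values in $[0,\infty]$,
\[
  c_\beta\sum_{i\in I\setminus J}\mu_i^\beta\le\E\|R_J\|_{1-\beta,2}^2
  \le2c_\beta\sum_{i\in I\setminus J}\mu_i^\beta\,.
\]
\item We have $\sum_{i\in I}\mu_i^\beta<\infty$ if and only if, outside a null
set, $\omega\mapsto[X(\omega)]$ is a Borel measurable map into $E_{1-\beta}$ with
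$\E\|X\|_{1-\beta,2}^2<\infty$.
\end{enumerate}
\end{theorem}

Note that the constants in \emph{ii)} depend on neither the process nor the
measure. The next theorem shows that, under a fourth moment condition, the
summability in \emph{iii)} is necessary even for a positive fraction of the paths
to lie in $E_{1-\beta}$.

\begin{theorem}\label{thm:sharp}
Let Assumption X hold and $\beta\in(0,1)$. Suppose that $X$ is Gaussian or, more
generally, that the $Z_i^2$, $i\in I$, are square integrable and pairwise
uncorrelated with $\var Z_i^2\le c\mu_i^{2-\alpha}$ for some $c>0$ and
$\alpha\in[0,\beta]$. Then the probability of $W_\beta<\infty$, and hence that of
$[X(\omega)]\in E_{1-\beta}$, equals $1$ if $\sum_{i\in I}\mu_i^\beta<\infty$ and
$0$ otherwise.
\end{theorem}

This contains \cite[Lemma 4.3]{St19}, which requires $\alpha<\beta$ and
$\E(Z_{i+1}^2\,|\,Z_1^2,\dots,Z_i^2)=\mu_{i+1}$. Indeed, the latter gives
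$\E Z_j^2Z_{i+1}^2=\mu_j\mu_{i+1}$ for all $j\le i$. The range $\alpha\le\beta$
cannot be enlarged any further.

\begin{example}
Let $0<\beta<\alpha<1$, let $\nu$ be the counting measure on $T:=\N$, and set
$\mu_i:=i^{-1/\beta}$. Take independent, symmetric $X_i$ such that
$X_i^2=\mu_i^{1-\alpha}$ with probability $\mu_i^\alpha$ and $X_i=0$ otherwise.
Then $e_i$ is the indicator function of $\{i\}$, $Z_i=X_i$, $\E Z_i^2=\mu_i$, and
$\var Z_i^2\le\mu_i^{2-\alpha}$. Since $\sum_i\mu_i^\alpha<\infty$, almost surely
only finitely many $Z_i$ are non-zero. Hence $W_\beta<\infty$ almost surely,
although $\sum_i\mu_i^\beta=\infty$.
\end{example}

\section{Paths in RKHSs}\label{sec:rkhs}

We now pass from equivalence classes to functions. As in \cite{St19}, this is
done under the following condition.

\begin{assKS}
We have $\beta\in(0,1)$ and $S\in\cB$ with $\nu(T\setminus S)=0$, and every
$t\in S$ satisfies $\sum_{i\in I}\mu_ie_i^2(t)=k(t,t)$ and
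$\sum_{i\in I}\mu_i^{1-\beta}e_i^2(t)<\infty$.
\end{assKS}

For $\theta\in\{1-\beta,1\}$, let $H_S^\theta$ be the space of all functions
$g=\sum_{i\in I}b_i\,e_{i|S}$ with
$\|g\|_{H_S^\theta}^2:=\sum_{i\in I}\mu_i^{-\theta}b_i^2<\infty$. By the
Cauchy-Schwarz inequality, this series converges absolutely at each $t\in S$. It
also converges in $L_2(\nu)$, because $(\mu_i)$ is bounded, and the two limits
agree almost everywhere. Consequently, the coefficients are determined by
\begin{equation}\label{eq:coeff}
  b_i=\int_Sge_i\,d\nu\,.
\end{equation}
Thus $H_S^\theta$ is a Hilbert space with ONB $(\mu_i^{\theta/2}e_{i|S})_{i\in I}$
and reproducing kernel $k_S^\theta(s,t):=\sum_{i\in I}\mu_i^\theta e_i(s)e_i(t)$.

\begin{theorem}\label{thm:rkhs}
Under Assumptions X and KS, the following statements hold:
\begin{enumerate}
\item Let $Y$ be a measurable version of $X$. For almost all $\omega$ with
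$Y(\omega)_{|S}\in H_S^{1-\beta}$ we have
\[
  Y(\omega)_{|S}=\sum_{i\in I}Z_i(\omega)e_{i|S}\qquad\text{and}\qquad
  \|Y(\omega)_{|S}\|_{H_S^{1-\beta}}^2=W_\beta(\omega)\,,
\]
where the series converges unconditionally in $H_S^{1-\beta}$.
\item There is a measurable version $Y$ of $X$ with $Y_{|S}\in H_S^{1-\beta}$
almost surely if and only if $W_\beta<\infty$ almost surely.
\end{enumerate}
\end{theorem}

Combining this with Section \ref{sec:interpol} gives a criterion in terms of the
eigenvalues.

\begin{corollary}\label{cor:rkhs}
Under Assumptions X and KS, the following are equivalent:
\begin{enumerate}
\item $\sum_{i\in I}\mu_i^\beta<\infty$.
\item $k_S^1\ll k_S^{1-\beta}$.
\item Some measurable version $Y$ of $X$ satisfies $Y_{|S}\in H_S^{1-\beta}$
almost surely and $\E\|Y_{|S}\|_{H_S^{1-\beta}}^2<\infty$.
\end{enumerate}
If $X$ is as in Theorem \ref{thm:sharp}, for example Gaussian, then they are also
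equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item Some measurable version $Y$ of $X$ satisfies $Y_{|S}\in H_S^{1-\beta}$ on an
event of positive probability.
\end{enumerate}
\end{corollary}

\section{Final Remarks}\label{sec:final}

The separability of $L_2(\nu)$ only serves to make the set $N$ in Theorem
\ref{thm:KL} a countable union, and it can be dropped. Indeed, $X$ is
$(\cA\otimes\cB_0)$-measurable for some countably generated $\cB_0\subset\cB$ on
which $\nu$ is $\sigma$-finite. All square integrable paths then lie in the
separable space $L_2(\nu_{|\cB_0})$, which is orthogonal to all but countably many
$[e_i]$. Hence only countably many $Z_i$ are not identically zero.

The applications in \cite{St19} to Sobolev smoothness, uniform convergence, and
small ball probabilities combine the theorems above with further tools, such as
entropy estimates. We have not revisited them.

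\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:KL}}

\begin{proofof}{Lemma \ref{lem:key}}
The functions $Z_f$ and $h_\xi$ are measurable by Fubini's theorem, and they are
square integrable since $|Z_f|\le\|X\|\,\|f\|$ and
$h_\xi^2(t)\le k(t,t)\,\E\xi^2$. The function
$(\omega,t)\mapsto X_t(\omega)\cdot\xi(\omega)f(t)$ is a product of two elements
of $\cL_2(P\otimes\nu)$, and the two sides of \eqref{eq:key} are its iterated
integrals. This proves \eqref{eq:key}.

The three identities in \eqref{eq:moments} are the cases $\xi=1$, $\xi=X_t$, and
$\xi=Z_g$. Indeed, $h_1=0$ and $h_{X_t}=k(t,\cdot)$, while $h_{Z_g}=S_kg$ by the
second identity. Finally, if $\xi\perp L_2(X)$, then $h_\xi=0$ and thus
$\xi\perp Z_f$. Hence $Z_f\in L_2(X)$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:KL}}
\emph{i).} For $i\in\bar I\setminus I$ we have $\E Z_i^2=0$ by \eqref{eq:cov}, so
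that
\[
  N:=\{\|X\|=\infty\}\cup\bigcup_{i\in\bar I\setminus I}\{Z_i\ne0\}
\]
is a null set. For $\omega\notin N$, \eqref{eq:KL} is the Fourier expansion of
$[X(\omega)]$ in the ONB $([e_i])_{i\in\bar I}$.

\emph{ii).} Outside $N$, Parseval's identity gives
$\|R_J\|^2=\sum_{i\in I\setminus J}Z_i^2$. We take expectations and use
\eqref{eq:cov}. The case $J=\emptyset$ shows $\sum_{i\in I}\mu_i=\E\|X\|^2<\infty$.

\emph{iii).} By \eqref{eq:cov} we have $\E X_t\xi_i=\sqrt{\mu_i}e_i(t)$. Thus
$\sum_{i\in I}Z_ie_i(t)$ is the Fourier series of $X_t$ for the ONS $(\xi_i)$, and
the squared $L_2(P)$-distance of its sum from $X_t$ is
$k(t,t)-\sum_{i\in I}\mu_ie_i^2(t)$. This non-negative function of $t$ has
integral $\E\|X\|^2-\sum_{i\in I}\mu_i=0$.

\emph{iv).} The kernel of $\xi\mapsto h_\xi$ is $L_2(X)^\perp$, so by (F2) this map
is isometric on $L_2(X)$. It sends $\xi_i$ to $\sqrt{\mu_i}e_i$. If $X$ is
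Gaussian, then so is every element of $L_2(X)$, being an $L_2(P)$-limit of
centered Gaussian variables. The orthonormal variables $\xi_i$ are then jointly
Gaussian and hence independent.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:converse}}
Orthogonality of the $Z_i$ yields the convergence, the formula for $k$, and
\[
  \E\Bigl(X_t-\sum_{i\le m}Z_ie_i(t)\Bigr)^2=\sum_{i>m}\mu_ie_i^2(t)=:r_m(t)\,.
\]
For $l\ge1$, the function $m_l(t):=\min\{m\in\N:r_m(t)\le2^{-l}\}$ is measurable,
and therefore $Y_t^l:=\sum_{i\le m_l(t)}Z_ie_i(t)$ is a measurable process. For
each $t$ we have $\E\sum_l(X_t-Y_t^l)^2\le1$, so that $Y_t^l\to X_t$ almost
surely. Taking $\lim_lY_t^l(\omega)$ where this limit exists in $\R$, and $0$
elsewhere, we obtain a measurable version.

For every measurable version $Y$, Tonelli's theorem gives
\[
  \E\Bigl\|Y-\sum_{i\le m}Z_ie_i\Bigr\|^2=\int_Tr_m\,d\nu=\sum_{i>m}\mu_i\to0\,.
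\]
Hence $Y\in\cL_2(P\otimes\nu)$, and
$\langle Y(\cdot),f\rangle=\sum_i\langle f,e_i\rangle Z_i$ in $L_2(P)$ for all
$f\in L_2(\nu)$. Choosing $f=e_j$ recovers $Z_j$. Taking the inner product with
$Y_t$ gives the formula for $S_kf(t)$ by \eqref{eq:moments}, whose proof did not
use separability.
\end{proofof}

\subsection{Proofs for Section \ref{sec:interpol}}

\begin{proofof}{Lemma \ref{lem:K}}
We write $f_i:=\langle f,e_i\rangle$ and
\[
  Q(s):=\inf_{\xi\in L_2(P)}\bigl(\|f-h_\xi\|^2+s^2\,\E\xi^2\bigr)\,.
\]
By (F2) we have $Q(s)\le K^2(s,f)\le2Q(s)$. Moreover, \eqref{eq:key} shows
$\langle h_\xi,e_i\rangle=\sqrt{\mu_i}a_i$, where $a_i:=\E\xi\xi_i$ for $i\in I$
and $a_i:=0$ otherwise. Bessel's inequality gives $\sum_ia_i^2\le\E\xi^2$, and
every $a\in\ell_2(I)$ occurs with equality for $\xi:=\sum_{i\in I}a_i\xi_i$.
Consequently,
\[
  Q(s)=\inf_{a\in\ell_2(I)}\sum_{i\in\bar I}
  \Bigl((f_i-\sqrt{\mu_i}a_i)^2+s^2a_i^2\Bigr)
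  =\sum_{i\in\bar I}\frac{s^2f_i^2}{\mu_i+s^2}\,.
\]
Here we minimized each term separately. This is allowed since the minimizers
$a_i=\sqrt{\mu_i}f_i/(\mu_i+s^2)$ vanish outside $I$ and satisfy
$|a_i|\le|f_i|/(2s)$. Now Tonelli's theorem yields
\[
  \int_0^\infty s^{-2\theta}Q(s)\,\frac{ds}s
  =\sum_{i\in\bar I}f_i^2\int_0^\infty\frac{s^{1-2\theta}}{\mu_i+s^2}\,ds
  =c_\theta\|f\|_\theta^2\,.
\]
Indeed, the last integral is infinite for $\mu_i=0$. Otherwise we substitute
$s=\sqrt{\mu_i}u$ and use $\int_0^\infty u^{1-2\theta}(1+u^2)^{-1}du=c_\theta$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:rates}}
\emph{i).} Equation \eqref{eq:pathnorm} is the definition of the norm. Applying it
to $I\setminus J$, and using \eqref{eq:KL}, Lemma \ref{lem:K}, and
$c_{1-\beta}=c_\beta$, we find, outside $N$,
\begin{equation}\label{eq:tail}
  c_\beta\sum_{i\in I\setminus J}\mu_i^{\beta-1}Z_i^2\le\|R_J\|_{1-\beta,2}^2
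  \le2c_\beta\sum_{i\in I\setminus J}\mu_i^{\beta-1}Z_i^2\,.
\end{equation}
The case $J=\emptyset$ gives the equivalences. Letting finite sets $J$ exhaust $I$
gives the unconditional convergence.

\emph{ii).} Consider the set of $\omega\notin N$ at which the sum in
\eqref{eq:tail} is finite. There, \eqref{eq:tail} shows that $R_J$ is the
pointwise limit in $E_{1-\beta}$ of the Borel measurable maps
$\sum_{i\in I\setminus J,\,i\le m}Z_i[e_i]$, and so $R_J$ is Borel measurable. At
all other $\omega\notin N$ its norm is infinite. We may therefore take
expectations in \eqref{eq:tail}, and \eqref{eq:cov} gives the assertion.

\emph{iii).} This is the case $J=\emptyset$ of \emph{ii)} and of the measurability
just shown.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:sharp}}
By part \emph{iv)} of Theorem \ref{thm:KL}, Gaussian processes satisfy the moment
condition with $\alpha=0$ and $c=2$. If $\sum_i\mu_i^\beta<\infty$, then
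$\E W_\beta<\infty$ and we are done. Otherwise, we have
$M_n:=\sum_{i\le n}\mu_i^\beta\nearrow\infty$. The partial sum
$V_n:=\sum_{i\le n}\mu_i^{\beta-1}Z_i^2\le W_\beta$ has mean $M_n$ and variance
\[
  \var V_n\le c\sum_{i\le n}\mu_i^{2\beta-\alpha}\le CM_n\,,\qquad\qquad
  C:=c\mu_1^{\beta-\alpha}\,.
\]
Chebyshev's inequality thus gives
\[
  P(W_\beta\le M_n/2)\le P\bigl(|V_n-M_n|\ge M_n/2\bigr)\le4C/M_n\to0\,,
\]
and the events on the left increase to $\{W_\beta<\infty\}$.
\end{proofof}

\subsection{Proofs for Section \ref{sec:rkhs}}

\begin{proofof}{Theorem \ref{thm:rkhs}}
\emph{i).} Tonelli's theorem gives $\E\|Y-X\|^2=0$, so that
$\langle Y(\omega),e_i\rangle=Z_i(\omega)$ holds for all $i$ outside a null set.
If such an $\omega$ satisfies $Y(\omega)_{|S}\in H_S^{1-\beta}$, then the
coefficients of this function are $Z_i(\omega)$ by \eqref{eq:coeff}. The
assertions are now its ONB expansion and Parseval's identity.

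\emph{ii).} Necessity follows from \emph{i)}. Conversely, let $W_\beta<\infty$
almost surely. For $t\in S$ we define $Y_t:=\sum_{i\in I}Z_ie_i(t)$ on
$\{W_\beta<\infty\}$, where the series converges absolutely, and $Y_t:=0$
elsewhere. For $t\notin S$ we set $Y_t:=X_t$. Then $Y$ is measurable, and
$Y(\omega)_{|S}\in H_S^{1-\beta}$ for all $\omega$. For $t\in S$, the series
converges to $Y_t$ almost surely, and to $X_t$ in $L_2(P)$ by part \emph{iii)} of
Theorem \ref{thm:KL}. Hence $Y$ is a version of $X$.
\end{proofof}

\begin{proofof}{Corollary \ref{cor:rkhs}}
\emph{i)} $\Leftrightarrow$ \emph{ii).} The inclusion
$\iota:H_S^1\to H_S^{1-\beta}$ maps the $i$-th vector of the ONB of $H_S^1$ to
$\mu_i^{\beta/2}$ times the $i$-th vector of the ONB of $H_S^{1-\beta}$. Thus
$\iota$ is continuous, and $\iota\iota^*$ is diagonal with entries $\mu_i^\beta$.

\emph{i)} $\Leftrightarrow$ \emph{iii).} This follows from Theorem \ref{thm:rkhs}
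and $\E W_\beta=\sum_{i\in I}\mu_i^\beta$.

\emph{iii)} $\Rightarrow$ \emph{iv)} $\Rightarrow$ \emph{i).} The first implication
is trivial. If \emph{iv)} holds, then $P(W_\beta<\infty)>0$ by part \emph{i)} of
Theorem \ref{thm:rkhs}, and Theorem \ref{thm:sharp} applies.
\end{proofof}

{\small
\begin{thebibliography}{99}

\bibitem{BeSh88} C.~Bennett and R.~Sharpley.
\emph{Interpolation of Operators}. Academic Press, 1988.

\bibitem{ChHeMo15} S.~N. Chandler-Wilde, D.~P. Hewett, and A.~Moiola.
Interpolation of Hilbert and Sobolev spaces: quantitative estimates and
counterexamples. \emph{Mathematika}, 61:414--443, 2015.

\bibitem{Dr73} M.~F. Driscoll.
The reproducing kernel Hilbert space structure of the sample paths of a Gaussian
process. \emph{Z. Wahrsch. Verw. Gebiete}, 26:309--316, 1973.

\bibitem{ErRe59} P.~Erd\H{o}s and A.~R\'enyi.
On Cantor's series with convergent $\sum 1/q_n$.
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 2:93--109, 1959.

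\bibitem{HsEu15} T.~Hsing and R.~Eubank.
\emph{Theoretical Foundations of Functional Data Analysis, with an Introduction
to Linear Operators}. Wiley, 2015.

\bibitem{Ka23} T.~Karvonen.
Small sample spaces for Gaussian processes. \emph{Bernoulli}, 29:875--900, 2023.

\bibitem{LuBe01} M.~N. Luki\'c and J.~H. Beder.
Stochastic processes with sample paths in reproducing kernel Hilbert spaces.
\emph{Trans. Amer. Math. Soc.}, 353:3945--3969, 2001.

\bibitem{Mu26} T.~Murphy.
Karhunen Lo\`eve expansions of Hilbert space-valued random elements.
arXiv:2604.12042, 2026.

\bibitem{ReSi80} M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics I: Functional Analysis}.
Academic Press, 1980.

\bibitem{ScTo06} C.~Schwab and R.~A. Todor.
Karhunen-Lo\`eve approximation of random fields by generalized fast multipole
methods. \emph{J. Comput. Phys.}, 217:100--122, 2006.

\bibitem{St19} I.~Steinwart.
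Convergence types and rates in generic Karhunen-Lo\`eve expansions with
applications to sample path properties. \emph{Potential Anal.}, 51:361--395,
2019. arXiv:1403.1040.

\bibitem{St24} I.~Steinwart.
When does a Gaussian process have its paths in a reproducing kernel Hilbert
space? arXiv:2407.11898, 2024.

\bibitem{StCh08} I.~Steinwart and A.~Christmann.
\emph{Support Vector Machines}. Springer, 2008.

\bibitem{StSc12} I.~Steinwart and C.~Scovel.
Mercer's theorem on general domains: on the interaction between measures,
kernels, and RKHSs. \emph{Constr. Approx.}, 35:363--417, 2012.

\bibitem{StYo78} C.~Stricker and M.~Yor.
Calcul stochastique d\'ependant d'un param\`etre.
\emph{Z. Wahrsch. Verw. Gebiete}, 45:109--133, 1978.

\bibitem{Ta07} L.~Tartar.
\emph{An Introduction to Sobolev Spaces and Interpolation Spaces}. Springer, 2007.

\end{thebibliography}
}

\end{document}
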